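# A short proof of the limit theorems for supremum kernel distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cárcamo, Cuevas and Rodríguez proved a Donsker theorem for a dominated family of reproducing kernels. They also found the limit law of the empirical supremum kernel distance under both the null hypothesis and the alternative. We give one short proof of all three results, starting from the central limit theorem in $\mathbb R^J$ and elementary Hilbert space theory. The main observation is that a single inequality places the union of the unit balls in one Hilbert space and, under continuous parametrization, makes this union weakly compact. Both limit laws then follow from the same monotone sandwich.

## 1. The theorem

A *kernel* on $\mathcal X$ is a real symmetric positive semidefinite function $q$ on $\mathcal X\times\mathcal X$. We write $H_q$ for its reproducing kernel Hilbert space and $B_q$ for the closed unit ball of $H_q$. We write $q\ll q'$ if $q'-q$ is a kernel.

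Fix a kernel $k$ and a nonempty family of kernels $(k_\lambda)_{\lambda\in\Lambda}$, with spaces $H_\lambda$ and unit balls $B_\lambda$. Put $F=\bigcup_\lambda B_\lambda$. Let $P_n,Q_m$ be the empirical measures of independent i.i.d. samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. Writing $Pf=\int f\,dP$, set
$$
d=\sup_{f\in F}(P-Q)f,\qquad \hat d=\sup_{f\in F}(P_n-Q_m)f,\qquad r=\sqrt{\frac{nm}{n+m}} .
$$
The mean embedding $\mu_P^\lambda\in H_\lambda$ is the Riesz representer of $f\mapsto Pf$. Thus $d=\sup_\lambda d_\lambda$, where $d_\lambda=\|\mu_P^\lambda-\mu_Q^\lambda\|_{H_\lambda}$.

The hypotheses of [1] are the following.

- **(Reg)** $\mathcal X$ is a separable metric space, $P$ and $Q$ are Borel, and each kernel is continuous in each variable separately.
- **(Dom)** $\sup_x k(x,x)<\infty$, and there is $c>0$ with $k_\lambda\ll ck$ for all $\lambda$.
- **(Ide)** If $P\ne Q$, then $\mu_P^\lambda\neq\mu_Q^\lambda$ for some $\lambda$.
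- **(Par)** $\Lambda$ is a compact subset of a Euclidean space, and $\lambda\mapsto k_\lambda(x,y)$ is continuous for all $x,y$.
- **(Sam)** $n,m\to\infty$ and $n/(n+m)\to\theta\in[0,1]$.

A *$P$-Brownian bridge* $\mathbb G_P$ is a centred Gaussian process with covariance $\operatorname{Cov}_P(f,g)$. A class $A$ is *$P$-Donsker* if $\sqrt n(P_n-P)$ converges in law in $\ell^\infty(A)$ to a tight Borel version of $\mathbb G_P$. We denote convergence in law by $\Rightarrow$.

**Theorem** ([1, Theorems 1–3]). *Assume (Reg) and (Dom).*

**(a)** *The classes $B_k$ and $F$ are $P$-Donsker for every $P$.*

**(b)** *If $P=Q$ and (Sam) holds, then*
$$
r\,\hat d\ \Rightarrow\ \sup_{\lambda\in\Lambda}\Big(\sum_j Z_{j,\lambda}^2\Big)^{1/2},
\qquad Z_{j,\lambda}=\langle \mathbb G_P,\varphi_{j,\lambda}\rangle_{H_\lambda^*}.
$$
*Here the $\varphi_{j,\lambda}$ are the orthonormal eigenvectors of the covariance operator of $\mathbb G_P$ on $H_\lambda^*$, with eigenvalues $\beta_{j,\lambda}$. The $Z_{j,\lambda}$ are jointly Gaussian. For fixed $\lambda$ they are independent, with laws $N(0,\beta_{j,\lambda})$.*

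**(c)** *If $P\neq Q$ and (Ide), (Par), (Sam) hold, then*
$$
r(\hat d-d)\ \Rightarrow\ \sup_{\lambda:\,d_\lambda=d}\mathbb G(h_\lambda),
\qquad h_\lambda=\frac{\mu_P^\lambda-\mu_Q^\lambda}{d_\lambda}.
$$
*Here $\mathbb G=\sqrt{1-\theta}\,\mathbb G_P-\sqrt\theta\,\mathbb G_Q$, with independent bridges.*

## 2. Previous proofs and what is new

For a single kernel, the limit laws were obtained with U-statistics; see Gretton et al. [2], and Wei, Jalali and Sutherland [3] for unequal sample sizes. Chatterjee and Bhattacharya [4] treat finitely many kernels. Fernández and Rivera [5] give a simpler Hilbert space proof of the null law for a single kernel. Sriperumbudur [6, Theorem 4.3] proved (a) for particular families, using a theorem of Marcus [7].

For general families, the only proof of the full theorem that I know is the one in [1]. The table lists the ingredients of that proof and what replaces them here.

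| Task | Proof in [1] | Proof here |
|---|---|---|
| Donsker property | Marcus's theorem and Aronszajn's inclusion theorem (their Lemmas 1 and 2, both quoted) | Inequality (1) and a truncation, both proved |
| Null series | Linear extension of pre-Gaussian processes, Fernique's theorem, and convergence of random series in Banach spaces (their Lemma 3) | Parseval's identity |
| Passage to the limit | Hadamard directional differentiability of the supremum [8] and the extended delta method [9] | The sandwich (4) |
| Identification of the limit in (c) | A stability estimate for near-maximizers, and $L^2$ convergence of the functions $h_\lambda$ as the space $H_\lambda$ varies (their Lemmas 4 and 5) | A limit in (1), and equality in Cauchy–Schwarz |

The contribution is the proof, which rests on two simplifications.

1. The condition $f\in B_\lambda$ is closed *jointly* in $(\lambda,f)$, for pointwise convergence of $f$. So $F$ is weakly compact under (Par). Only exact maximizers need to be identified, and we never study how $h_\lambda$ or $d_\lambda$ varies with $\lambda$.
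2. The bridge is constructed as one random vector in $H_k$. Its paths are therefore linear and weakly continuous, for all $\lambda$ at once.

The individual tools are classical. Criterion (1) is the standard membership test for $H_q$ [10, Chapter 3]. Step 2 is the usual truncation proof of the Hilbert space central limit theorem, also used in [5]. The limit (3) is a form of Danskin's theorem [11], and limit laws of the shape (2) appear in [8, 9]. All of these are proved below.

We take for granted only the following textbook facts:

- the Riesz representation theorem and Parseval's identity;
- the unit ball of a separable Hilbert space is compact and metrizable in the weak topology;
- a positive operator of finite trace has an orthonormal eigenbasis;
- the central limit theorem in $\mathbb R^J$, and the basic rules for convergence in law in separable metric spaces.

## 3. The proof

Replacing $k$ by $ck$ only rescales $B_k$, so assume $c=1$. Write $H=H_k$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

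Since $|f(x)|\le\|f\|\sqrt{k(x,x)}$, each $f\in H$ is a uniform limit of linear combinations of the functions $k(x,\cdot)$, and so is continuous. If $f$ is orthogonal to $k(x,\cdot)$ for all $x$ in a countable dense set, then $f$ vanishes on that set, so $f=0$. Hence:

> **(H)** $H$ is separable and consists of measurable functions, $\int k(x,x)\,d(P+Q)(x)<\infty$, and $k_\lambda\ll k$ for all $\lambda$.

We use nothing else from (Reg) and (Dom).

### Step 1. One inequality

*For any kernel $q$, a function $f:\mathcal X\to\mathbb R$ belongs to $B_q$ if and only if*
$$
\Big(\sum_i a_if(x_i)\Big)^2\le\sum_{i,j}a_ia_j\,q(x_i,x_j)
\quad\text{for all finite families } a_i\in\mathbb R,\ x_i\in\mathcal X. \tag{1}
$$

Necessity is Cauchy–Schwarz. Conversely, (1) says that $\sum a_iq(x_i,\cdot)\mapsto\sum a_if(x_i)$ is a well-defined linear functional of norm at most $1$ on a dense subspace of $H_q$. Its Riesz representer lies in $B_q$ and takes the value $f(x)$ at each $x$.

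Since $k_\lambda\ll k$, criterion (1) gives $F\subset B_k$. So the weak closure $K$ of $F$ in $H$ is weakly compact.

*Under (Par), $K=F$.* Indeed, let $f_l\in B_{\lambda_l}$ converge weakly in $H$, and hence pointwise, to $f$. Along a subsequence, $\lambda_l\to\lambda\in\Lambda$. Passing to the limit in (1) gives $f\in B_\lambda$.

### Step 2. One Gaussian vector

By (H), $k(X_1,\cdot)$ is a random element of $H$ with $E\|k(X_1,\cdot)\|^2=E\,k(X_1,X_1)<\infty$. Its covariance operator $C$ therefore has finite trace, and $\langle Cf,g\rangle=\operatorname{Cov}_P(f,g)$. Take an orthonormal eigenbasis $(e_j)$ of $C$, with eigenvalues $\beta_j$, and independent standard normal variables $\xi_j$. Put
$$
U_n=\frac1{\sqrt n}\sum_{i=1}^n\big(k(X_i,\cdot)-E\,k(X_i,\cdot)\big),
\qquad U=\sum_j\sqrt{\beta_j}\,\xi_je_j .
$$
The series converges in $H$ almost surely, because $E\sum\beta_j\xi_j^2<\infty$. We have $\langle U_n,f\rangle=\sqrt n(P_n-P)f$, and $\mathbb G_P(f):=\langle U,f\rangle$ is a $P$-Brownian bridge.

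Let $\pi_J$ be the projection onto the span of $e_1,\dots,e_J$. The central limit theorem in $\mathbb R^J$ gives $\pi_JU_n\Rightarrow\pi_JU$. Also,
$$
E\|U_n-\pi_JU_n\|^2=E\|U-\pi_JU\|^2=\sum_{j>J}\beta_j .
$$
So every bounded 1-Lipschitz $\Phi:H\to\mathbb R$ satisfies
$$
\limsup_n|E\Phi(U_n)-E\Phi(U)|\le2\Big(\sum_{j>J}\beta_j\Big)^{1/2}.
$$
Letting $J\to\infty$ gives $U_n\Rightarrow U$ in $H$.

For any bounded set $A\subset H$, the map $u\mapsto\langle u,\cdot\rangle$ from $H$ to $\ell^\infty(A)$ is Lipschitz. It therefore preserves convergence in law and tightness. Taking $A=B_k$ and $A=F$ **proves (a)**.

### Step 3. One sandwich

Define $V_m$ and $V$ from the second sample in the same way, with $V$ independent of $U$. Independence and (Sam) give
$$
W_{n,m}:=\frac r{\sqrt n}U_n-\frac r{\sqrt m}V_m\ \Rightarrow\ W:=\sqrt{1-\theta}\,U-\sqrt\theta\,V .
$$
Note that $\mathbb G(f)=\langle W,f\rangle$.

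The functional $P-Q$ is bounded on $H$. So $\Delta(f)=d-(P-Q)f$ is weakly continuous, and its minimum on $K$ is $0$. Let $M=\{f\in K:\Delta(f)=0\}$. We show that, *whether or not $P=Q$,*
$$
r(\hat d-d)\ \Rightarrow\ \max_{f\in M}\mathbb G(f). \tag{2}
$$

For $w\in H$ and $t>0$, put
$$
S_t(w)=\max_{f\in K}\big(\langle w,f\rangle-t\Delta(f)\big),\qquad S(w)=\max_{f\in M}\langle w,f\rangle .
$$
These functions are 1-Lipschitz in $w$, because $K\subset B_k$. We claim that
$$
S_t(w)\downarrow S(w)\quad\text{as } t\to\infty. \tag{3}
$$
Clearly $S_t(w)$ decreases to some $a\ge S(w)$. The sets $\{f\in K:\langle w,f\rangle-t\Delta(f)\ge a\}$ are nonempty, weakly compact and nested, so they have a common point $f$. This point must satisfy $\Delta(f)=0$ and $\langle w,f\rangle\ge a$. Hence $S(w)\ge a$, which proves (3).

By the definitions,
$$
r\big((P_n-Q_m)f-d\big)=\langle W_{n,m},f\rangle-r\Delta(f).
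$$
This expression is weakly continuous in $f$, so its suprema over $F$ and $K$ agree. Thus $r(\hat d-d)=S_r(W_{n,m})$, and
$$
S(W_{n,m})\ \le\ r(\hat d-d)\ \le\ S_t(W_{n,m})\qquad\text{whenever } r\ge t. \tag{4}
$$
Since $r^2\ge\min(n,m)/2$, we have $r\to\infty$. For any bounded continuous nondecreasing $\psi:\mathbb R\to\mathbb R$ and any fixed $t$, (4) gives
$$
E\psi(S(W))\le\liminf E\psi\big(r(\hat d-d)\big)\le\limsup E\psi\big(r(\hat d-d)\big)\le E\psi(S_t(W)).
$$
As $t\to\infty$, the right side tends to the left side, by (3) and bounded convergence. Such functions $\psi$ determine convergence in law on $\mathbb R$, so (2) follows.

### Step 4. The two cases

**Proof of (b).** If $P=Q$, then $d=0$, $M=K$, and $W$ has the same law as $U$. So (2) reads
$$
r\,\hat d\ \Rightarrow\ \sup_{f\in F}\mathbb G_P(f)=\sup_\lambda\|\mathbb G_P\|_{H_\lambda^*}.
$$
Since $B_\lambda\subset B_k$, the restriction map $u\mapsto\langle u,\cdot\rangle|_{H_\lambda}$ is a linear contraction from $H$ to $H_\lambda^*$. Its range contains the point evaluations and is therefore dense, so $H_\lambda^*$ is separable.

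This map sends $U$ to $\mathbb G_P$. Hence $E\|\mathbb G_P\|_{H_\lambda^*}^2<\infty$, and the covariance operator of $\mathbb G_P$ on $H_\lambda^*$ has an orthonormal eigenbasis $(\varphi_{j,\lambda})_j$. Parseval's identity gives
$$
\|\mathbb G_P\|^2_{H_\lambda^*}=\sum_jZ_{j,\lambda}^2
$$
for all $\lambda$ simultaneously. The $Z_{j,\lambda}$ are continuous linear functionals of $U$, so they are centred and jointly Gaussian. By the choice of basis, $E\,Z_{i,\lambda}Z_{j,\lambda}=\beta_{j,\lambda}\delta_{ij}$. This gives the stated laws and independence.

Eigenvectors with eigenvalue $0$ may be omitted without changing the limit. Omitting them can only decrease each sum, and almost surely changes nothing on a given countable set of parameters. Since $F$ is norm-separable, one fixed countable set of parameters already realizes $\sup_F\mathbb G_P$.

**Proof of (c).** Here $K=F$ by Step 1, and $d>0$ by (Ide). Any $f\in M$ therefore lies in some $B_\lambda$, and
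$$
d=\langle f,\mu_P^\lambda-\mu_Q^\lambda\rangle_{H_\lambda}\le d_\lambda\le d .
$$
So $d_\lambda=d$, and equality in Cauchy–Schwarz forces $f=h_\lambda$. Conversely, $h_\lambda\in M$ whenever $d_\lambda=d$. Thus $M=\{h_\lambda:d_\lambda=d\}$, and (2) is exactly (c). ∎

For a single kernel, $M$ is one function $h$. The limit in (c) is then centred normal with variance $(1-\theta)\operatorname{Var}_Ph+\theta\operatorname{Var}_Qh$, which is [1, Corollary 1].

## 4. A by-product: Gaussian kernels in infinite dimension

This section is not needed for the theorem. The proof above shows that (b), (c) and the $P$-Donsker property hold with (H) in place of (Reg) and (Dom). In particular, the dominating kernel may be unbounded.

The authors of [1] note that dominating kernels are hard to find in infinite dimension. For the Gaussian family, a bounded one does not exist, but (H) can still be satisfied.

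**Proposition.** *Let $\mathcal X$ be an infinite-dimensional separable real Hilbert space with norm $|\cdot|$. Let $k_\lambda(x,y)=e^{-\lambda|x-y|^2}$ for $\lambda\in[a,b]$, where $0<a<b$. Then (Dom) fails for every $k$. If $P$ and $Q$ have finite second moments, then (H) holds for some $k$.*

*Proof.* Suppose that $k_\lambda\ll k$ for all $\lambda$ and that $k(x,x)\le D$ for all $x$. Restrict the kernels to the $2^N$ vertices of an $N$-dimensional unit cube in $\mathcal X$. The matrix $2^{-N}k_\lambda$ is the $N$-th tensor power of
$$
\frac12\begin{pmatrix}1&e^{-\lambda}\\ e^{-\lambda}&1\end{pmatrix}.
$$
It is therefore diagonal in the Walsh basis, which is indexed by the sets $A\subset\{1,\dots,N\}$. Its diagonal entries are
$$
\nu_\lambda(A)=p_\lambda^{|A|}(1-p_\lambda)^{N-|A|},\qquad p_\lambda=\frac{1-e^{-\lambda}}2.
$$
Computing the trace in this basis gives
$$
D\ge\operatorname{tr}(2^{-N}k)\ge\sum_A\sup_\lambda\nu_\lambda(A).
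$$
Fix $J$ distinct parameters. By the law of large numbers, the corresponding probability measures $\nu_\lambda$ concentrate on disjoint sets as $N\to\infty$. So $D\ge J$ for every $J$, a contradiction.

For the second claim, let $\xi$ be an isonormal process on $\mathcal X$, that is, a linear isometry into a space of centred Gaussian variables. Put $T=\sqrt{2b}$. For finitely many $\alpha_j\in\mathbb R$ and $x_j\in\mathcal X$, let $g(s)=\sum_j\alpha_je^{is\xi(x_j)}$. By the fundamental theorem of calculus and Cauchy–Schwarz,
$$
\sum_{j,l}\alpha_j\alpha_lk_\lambda(x_j,x_l)=E\big|g(\sqrt{2\lambda})\big|^2\le2|g(0)|^2+2T\int_0^TE|g'(s)|^2\,ds .
$$
This says that $k_\lambda\ll k$ for the kernel
$$
k(x,y)=2+2T\int_0^TE\big[\xi(x)\xi(y)\cos\big(s\,\xi(x-y)\big)\big]\,ds .
$$
This kernel is jointly continuous, so $x\mapsto k(x,\cdot)$ is continuous into $H_k$. Hence $H_k$ is separable and consists of continuous functions. Finally, $k(x,x)=2+4b|x|^2$ is integrable under $P+Q$. ∎

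## References

[1] J. Cárcamo, A. Cuevas, L.-A. Rodríguez. A uniform kernel trick for high and infinite-dimensional two-sample problems. *J. Multivariate Anal.* (2024). arXiv:2210.02171.

[2] A. Gretton, K. M. Borgwardt, M. J. Rasch, B. Schölkopf, A. Smola. A kernel two-sample test. *J. Mach. Learn. Res.* 13 (2012), 723–773.

[3] A. Wei, M. Jalali, D. J. Sutherland. Maximum mean discrepancy with unequal sample sizes via generalized U-statistics. arXiv:2512.13997.

[4] A. Chatterjee, B. B. Bhattacharya. Boosting the power of kernel two-sample tests. arXiv:2302.10687.

[5] T. Fernández, N. Rivera. A general framework for the analysis of kernel-based tests. arXiv:2209.00124.

[6] B. Sriperumbudur. On the optimal estimation of probability measures in weak and strong topologies. *Bernoulli* 22 (2016), 1839–1893.

[7] D. J. Marcus. Relationships between Donsker classes and Sobolev spaces. *Z. Wahrsch. Verw. Gebiete* 69 (1985), 323–330.

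[8] J. Cárcamo, A. Cuevas, L.-A. Rodríguez. Directional differentiability for supremum-type functionals: statistical applications. *Bernoulli* 26 (2020), 2143–2175.

[9] A. Shapiro. Asymptotic analysis of stochastic programs. *Ann. Oper. Res.* 30 (1991), 169–186.

[10] V. I. Paulsen, M. Raghupathi. *An Introduction to the Theory of Reproducing Kernel Hilbert Spaces.* Cambridge University Press, 2016.

[11] J. M. Danskin. The theory of max-min, with applications. *SIAM J. Appl. Math.* 14 (1966), 641–664.
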